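\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\R{\mathcal R}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\pv{\operatorname{pv}\!\!}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}

\begin{document}

\title[Convertibility of random entangled states]{A power law for the convertibility of random entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random pure state of $\CC^n\otimes\CC^m$, $m\geq n$, can be converted into an independent one by local operations and classical communication with probability $(n^2/\min(m-n+1,n))^{-\gamma}$, up to a power of $\log n$. The constant $\gamma\in[1/3,2/3]$ is two thirds of the persistence exponent of an explicit stationary Gaussian process. This gives the rate in a conjecture of Nielsen and confirms the algebraic decay predicted by Cunden, Facchi, Florio and Gramegna.
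\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This paper determines how unlikely it is that one random entangled state can be turned into another. The question is a survival problem in a cone for a walk with strongly dependent steps, and the answer involves a single exponent.

Let $n\leq m$. A pure state is a unit vector of $\CC^n\otimes\CC^m$, that is, an $n\times m$ matrix $\psi$ with $\tr\psi\psi^*=1$. Its spectrum is that of $\psi\psi^*$. Given vectors $x_1\leq\cdots\leq x_n$ and $y_1\leq\cdots\leq y_n$ with the same sum, $x$ is said to \emph{majorize} $y$ if the walk $k\mapsto\sum_{i\leq k}(y_i-x_i)$ stays non-negative. An equivalent condition (see~\cite{MOA11}) is
\begin{equation}\label{major}
\sum_i(u-x_i)_+\geq\sum_i(u-y_i)_+\quad\text{for all }u\in\RR.
\end{equation}
Nielsen~\cite{Nie99} proved that $\psi$ can be converted into $\psi'$ by local operations and classical communication if and only if the spectrum of $\psi'$ majorizes that of $\psi$. We denote by $P_{n,m}$ the probability of this event when $\psi$ and $\psi'$ are independent and uniform on the unit sphere.

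In the same paper, Nielsen conjectured that this probability tends to zero in high dimension. Cunden, Facchi, Florio and Gramegna~\cite{CFFG20} recast the question as a persistence problem and studied it numerically. They predicted that $P_{n,m}$ decays like a power of $n$, with an exponent of about $0.8$ when $m=n$ and about $0.4$ when $m/n$ is a constant larger than $1$. Nielsen's conjecture was then proved by Jain, Kwan and Michelen~\cite{JKM24}, by means of central limit theorems for linear statistics of the spectrum. Their theorem is qualitative. To our knowledge, the power law has remained open, and no polynomial upper bound was known.

Similar questions have been studied for the dominance order on partitions~\cite{Pit99,MMM21} and for the Bruhat order~\cite{CM26}. The feature specific to our problem is the long-range repulsion between eigenvalues.

To state the result, set $K(0)=1$ and
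$$K(t)=\cosh t-\sinh^2t\,\log\coth(|t|/2),\quad t\neq0.$$
Let $Z$ be the continuous centered stationary Gaussian process with covariance $K/(2\pi^2)$, and let
$$p(L)=\PP\Big(\min_{[0,L]}Z\geq0\Big),\qquad \theta=-\lim_{L\to\infty}L^{-1}\log p(L).$$
We check in Section~\ref{limit} that $Z$ and $\theta$ exist and that $1/2\leq\theta\leq1$.

\begin{theo}\label{main}
Let $\gamma=2\theta/3$. There are absolute constants $C$ and $n_0$ such that, for all $m\geq n\geq n_0$,
$$(\log n)^{-C}\leq P_{n,m}\left(\frac{n^2}{\min(m-n+1,n)}\right)^{\gamma}\leq(\log n)^{C}.$$
\end{theo}

Parts of the proof resemble Garbit's work on random walks in a cone~\cite{Gar11}. He assumes only that the survival probability is \emph{dominatedly varying}: it loses at most a constant factor when time is doubled. He shows that this rough information keeps the conditioned walk away from the boundary. The ordinary invariance principle then becomes usable under the conditioning, and the walk inherits the exponent of its limit.

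Dominated variation appears here in two places. For $Z$, dominated variation shows that a thin boundary layer is hardly ever visited under the conditioning (Lemma~\ref{unreach}). This lets us transfer the survival probability of $Z$ to the spectra. Near the edges of the spectrum, where no Gaussian approximation holds, we prove dominated variation for the eigenvalue walk itself (Lemma~\ref{dominated}), so that the conditioning there can be erased and restored at a small cost. The arguments of~\cite{Gar11} rest on the Markov property, which fails here. Association and log-concavity take its place.

\subsection{Examples}

\begin{exem}
Up to powers of $\log n$, the probability $P_{n,m}$ equals $n^{-2\gamma}$ if $m-n$ is bounded, and $n^{-\gamma}$ if $m\geq cn$ with $c>1$. So the ratio of the two exponents measured in~\cite{CFFG20} is exactly $2$, and the second does not depend on $c$. If $m-n=[n^s]$ with $0<s<1$, the exponent is $(2-s)\gamma$. In all cases $P_{n,m}\leq n^{-1/3}(\log n)^C$.
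\end{exem}

\begin{exem}
Fix $n$ and let $m\to\infty$. By the central limit theorem, $\sqrt m\,(n\psi\psi^*-I_n)$ converges in law to a traceless GUE matrix. For two independent such matrices, the sums of the $k$ smallest eigenvalues are almost surely different when $k<n$. Since Theorem~\ref{main} is uniform in $m$, the spectrum of the first majorizes that of the second with probability $n^{-\gamma}(\log n)^{O(1)}$.
\end{exem}

\subsection{Remaining questions}
We do not remove the logarithmic factors, although we expect $n^{2\gamma}P_{n,n}$ to converge. Nor do we have a closed form for $\theta$. The simulations quoted above suggest a value near $0.6$.

Section~\ref{prep} gathers the tools, and Theorem~\ref{main} is proved in Section~\ref{proofs}. The letters $c$ and $C$ denote positive absolute constants which may change from line to line. The constants implied by $O$ and $\asymp$ are absolute too, and $n$ is always large enough.

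\section{Preparatory material}\label{prep}

\subsection{General inequalities}
A random vector is \emph{associated} if any two bounded non-decreasing functions of it have non-negative covariance. This property passes to the opposite vector, to non-decreasing images, and to the concatenation of independent associated vectors. We shall use the following known results.

\begin{enumerate}
\item[(a)] A density $f$ with $f(v\vee v')f(v\wedge v')\geq f(v)f(v')$ defines an associated vector~\cite{KR80}. This covers all densities of the form $\prod_{i<j}(v_j-v_i)_+^2\prod_i\omega(v_i)$.
\item[(b)] The partial sums of centered, square integrable, associated variables satisfy $\EE[(\max_{j\leq k}S_j)^2]\leq\Var S_k$ \cite{NW81}.
\item[(c)] Gaussian measures are log-concave, and linear images of log-concave measures are log-concave~\cite{Bor74}. A log-concave density on $\RR$ with variance $\sigma^2$ is bounded by $1/\sigma$ \cite{LV07}.
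\item[(d)] If, for each $k$, the sum of the $k$ largest coordinates of $v$ is at most the corresponding sum for $v'$, then $\sum f(v_i)\leq\sum f(v_i')$ for every convex non-decreasing $f$ (Tomi\'c and Weyl, see~\cite{MOA11}).
\item[(e)] For centered Gaussian processes with given variances, the probability of staying above a given function is non-decreasing in the covariance~\cite{Sle62}.
\item[(f)] Let $(x_i)$ be a determinantal point process whose kernel is an orthogonal projection of finite rank, and let $V=\sum g(x_i)$ with $g$ real and $|g|\leq1$. Then $\PP(|V-\EE V|\geq z)\leq2\exp(-c\min(z,z^2/\Var V))$ for $z>0$ \cite{BD14}.
\end{enumerate}

Since our events are rare, we need a Gaussian approximation with a \emph{relative} error. It is obtained by the classical interpolation of Slepian and Stein.

\begin{lemm}\label{compare}
Let $\ell$ be large and $J\leq\ell^{12}$. Let $F$ be an integrable random vector of $\RR^J$ and $G$ a centered Gaussian vector with covariance $\Sigma$. Suppose that, for every $j$ and every smooth bounded $f$ with bounded gradient,
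\begin{equation}\label{stein}
\EE[(F_j-\epsilon_{j0})f(F)]=\sum_{k=1}^J\EE[(\Sigma_{jk}+\epsilon_{jk})\partial_kf(F)],
\end{equation}
where the random variables $\epsilon_{jk}$, $0\leq k\leq J$, satisfy $\EE(|\epsilon_{jk}|-\ell^{-36})_+\leq e^{-\ell^2}$. Then, for all $z\in\RR$,
$$\PP(\min_jF_j\geq z+\ell^{-2})\leq(1+\ell^{-1})\,\PP(\min_jG_j\geq z-\ell^{-2})+e^{-\ell^2/2},$$
and the same holds with $F$ and $G$ exchanged.
\end{lemm}

\begin{proof}
Let $g(v)=\prod_j(1+e^{-\ell^5(v_j-z)})^{-1}$. Then $0<g\leq1$, and the partial derivatives of $g$ of order one and two are bounded in modulus by $\ell^{10}g$. Take $G$ independent of everything else and set $V=F\cos s+G\sin s$ and $U(s)=\EE g(V)$. We have
$$U'(s)=\sum_j\EE[(G_j\cos s-F_j\sin s)\partial_jg(V)].$$
Apply Gaussian integration by parts to $G_j$ and~\eqref{stein} to $F_j$. The terms containing $\Sigma$ cancel, so
$$|U'|\leq\ell^{10}\sum_{j,k}\EE[|\epsilon_{jk}|g(V)]\leq2\ell^{-2}U+2\ell^{34}e^{-\ell^2}.$$
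By Gronwall's lemma, $U(0)\leq e^{\pi/\ell^2}(U(\pi/2)+\pi\ell^{34}e^{-\ell^2})$, and conversely. It remains to note that $g\geq1-Je^{-\ell^3}$ when $\min v_j\geq z+\ell^{-2}$, while $g\leq e^{-\ell^3}$ when $\min v_j<z-\ell^{-2}$.
\end{proof}

\subsection{More on the limit process}\label{limit}
Let
$$\Gamma(t)=\frac1{2\pi^2}\log\coth\frac{|t|}2=\frac1{\pi^2}\sum_{k\text{ odd}}\frac{e^{-k|t|}}k .$$
Its Fourier transform is $\widehat\Gamma(\xi)=\tanh(\pi\xi/2)/(2\pi\xi)$. The function $K$ is $C^1$, and differentiation gives
\begin{equation}\label{ode}
4K-K''=4\pi^2\Gamma,\qquad K'(t)\sinh t-2K(t)\cosh t=-2.
\end{equation}
Expanding in powers of $e^{-|t|}$, we find
$$K(t)=\frac43e^{-|t|}-\sum_{k\geq3\text{ odd}}c_ke^{-k|t|},\qquad c_k=\frac4{k(k^2-4)},$$
with $\sum c_k=1/3$ and $\sum kc_k=4/3$. Thus $e^{|t|}K(t)=1+\sum c_k(1-e^{-(k-1)|t|})$. Since $0\leq1-e^{-(k-1)|t|}\leq\frac{k-1}2(1-e^{-2|t|})$, we get
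\begin{equation}\label{sandwich}
e^{-|t|}\leq K(t)\leq\tfrac32e^{-|t|}-\tfrac12e^{-3|t|}.
\end{equation}
By~\eqref{ode}, $\widehat K>0$, so $Z$ exists. By~\eqref{sandwich}, $\EE(Z(t)-Z(s))^2\leq|t-s|$, so it has a continuous version.

The process $Z$ will arise through the kernels
$$k_t(s)=\frac{\cosh^2t}{\cosh^2s}\big(\mathbf 1_{s\leq t}-\Phi(t)\big),\qquad\Phi(t)=\frac2\pi\int_{-\infty}^t\frac{ds}{\cosh^3s}.$$
We have $\Phi(t)=1-\Phi(-t)\leq Ce^{3t}$. It follows that $|k_t(s)|\leq Ce^{-|t-s|}$ and that the total variation of $k_t$ is at most $C$.

\begin{lemm}\label{cov}
For all $s,t\in\RR$, we have $2\int k_s\,(\Gamma*k_t)=\EE[Z(s)Z(t)]$.
\end{lemm}

\begin{proof}
Set $Q=\cosh t\cosh s$ and $\Gamma_0(t,s)=\Gamma(t-s)-1/(\pi^2Q)$. Since $\int k_t/\cosh=0$, we may replace $\Gamma$ by $\Gamma_0$ in the statement. The identities $\tanh t-\tanh s=\sinh(t-s)/Q$ and $\tanh t\tanh s=1-\cosh(t-s)/Q$, combined with~\eqref{ode}, give
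$$\partial_t\partial_s\big(K(t-s)/Q^2\big)=4\pi^2\Gamma_0(t,s)/Q^2.$$
Hence the integral of $\Gamma_0/Q^2$ over $(-\infty,t]\times(-\infty,s]$ is $K(t-s)/(4\pi^2Q^2)$. This vanishes when $t$ or $s$ is $+\infty$, so the terms containing $\Phi$ contribute nothing, and the lemma follows.
\end{proof}

Let $p_z(L)=\PP(\min_{[0,L]}Z\geq z)$. The next lemma passes from dominated variation to unreachability of the boundary. It shows that, conditionally on survival, $Z$ enters the layer $[0,z)$ with probability at most $CLz$.

\begin{lemm}\label{unreach}
For $L\geq1$ and $z\leq z'\leq1/2$, we have $p_{z'}(L)\geq e^{-CL(z'-z)}p_z(L)$. Moreover $p(L)\geq e^{-CL}$.
\end{lemm}

\begin{proof}
Since $K\geq0$, (e) gives
\begin{equation}\label{super}
p_z(L+L')\geq p_z(L)p_z(L').
\end{equation}
By continuity of the paths, $p_1(L)>0$ for small $L$, hence for all $L$. Therefore $p_1(L+1)\geq c\,p_1(L)$, which is dominated variation in the variable $e^L$. In particular $p(L)\geq p_1(L)\geq e^{-CL}$. By (c), $z\mapsto\log p_z(L)$ is concave. Its slope between $z$ and $z'$ is thus at least its slope between $1/2$ and $1$, which is at least $2\log p_1(L)$.
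\end{proof}

Let $\ell$ be large, and let $(t_j)$ be the points of $\ell^{-10}\ZZ$ in an interval of length $L\in[1,2\ell]$. By the Sudakov--Fernique and Borell inequalities, the minima of $Z$ on this grid and on the interval differ by at most $\ell^{-2}$, except with probability $e^{-\ell^2}$. Lemma~\ref{unreach} then yields
\begin{equation}\label{grid}
\PP(\min_jZ(t_j)\geq z)=(1+O(1/\ell))\,p(L),\qquad|z|\leq5\ell^{-2}.
\end{equation}

\begin{prop}\label{exponent}
The limit $\theta$ exists, $1/2\leq\theta\leq1$, and $L^{-C}e^{-\theta L}\leq p(L)\leq e^{-\theta L}$ for large $L$.
\end{prop}

\begin{proof}
The existence of $\theta$ and the upper bound follow from~\eqref{super}.

Let $B$ be a Brownian motion. The two bounds in~\eqref{sandwich} are the correlation functions of $e^{-t}B(e^{2t})$ and $e^{-3t}\int_0^{e^{2t}}B$. The first process stays positive on $[0,L]$ with probability $\pi^{-1}\arcsin e^{-L}$. The second does so with probability $O(e^{-L/2})$, by (e) and the estimate $\PP(\int_0^sB\geq-1\text{ for all }s\leq S)\asymp S^{-1/4}$ (see~\cite{Gol71} and~\cite[Section 3.2]{AS15}). By (e) again, $1/2\leq\theta\leq1$.

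Now apply Lemma~\ref{compare} with $\ell=L$. Let $F$ consist of the values of $Z$ on the grids of two intervals of length $L$ at distance $40\log L$, and let $G$ consist of two independent blocks with the same laws. By~\eqref{sandwich}, \eqref{stein} holds with constant errors $O(L^{-40})$. With~\eqref{grid}, we get
$$p(2L+40\log L)\leq2p(L)^2$$
for large $L$. Set $L_0=L$ and $L_{k+1}=2L_k+40\log L_k$. Then $2p(L_k)\leq(2p(L))^{2^k}$. Moreover $L_k\leq3^kL$, whence $2^{-k}L_k\leq L+C\log L$. Letting $k\to\infty$ gives $2p(L)\geq e^{-\theta(L+C\log L)}$.
\end{proof}

\subsection{More on the Laguerre ensemble}
Set $\alpha=m-n$. The spectrum of a uniform state has the law of $x/\sum x_i$, where $0<x_1<\cdots<x_n$ has a density proportional to
\begin{equation}\label{lue}
\prod_{i<j}(x_j-x_i)^2\prod_ix_i^\alpha e^{-x_i}.
\end{equation}
This law is log-concave, and it is associated by (a). It is also determinantal. Its kernel is the projection $\Pi$ of $L^2(0,\infty)$ on the span of the orthonormal Laguerre functions $\varphi_k\propto u^{\alpha/2}e^{-u/2}L_k^\alpha(u)$, $0\leq k<n$ (see~\cite{For10}).

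Let $w=2\sqrt{mn}$, $a=m+n-w$, $b=m+n+w$ and $q(u)=(u-a)(b-u)/4$. The Marchenko--Pastur density of mass $n$ is $\rho(u)=\sqrt{q(u)}/(\pi u)$ on $(a,b)$. The usual formula for its Stieltjes transform gives
\begin{equation}\label{equil}
\Big|\frac\alpha u-1+2\pv\int\frac{\rho(v)}{u-v}\,dv\Big|=\frac{2\sqrt{(-q(u))_+}}u,\qquad u>0.
\end{equation}
We parametrize $(a,b)$ by $u_t=m+n+w\tanh t$, with derivative $\dot u_t=w/\cosh^2t$. Then $u_t\rho(u_t)=w/(2\pi\cosh t)$, and the density in the variable $t$ is
$$r(t)=\rho(u_t)\dot u_t=\frac{w^2}{2\pi u_t\cosh^3t}=\frac{w^2}{\pi(ae^{-t}+be^t)\cosh^2t}.$$
From the last expression, each derivative of $\log r$ is bounded uniformly in $n$ and $m$, with $|(\log r)'|\leq3$, and $\mp(\log r)'\geq1/2$ when $\pm t\geq1$. Also
\begin{equation}\label{rough}
cne^{-3|t|}\leq r(t)\leq Cne^{-|t|}.
\end{equation}

From now on, $\ell=\log n$ and $d=\min(m-n+1,n)$. We set
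$$T_+=\tfrac13\log n,\quad T_-=\log n-\tfrac23\log d,\quad\delta_\pm=we^{-2T_\pm},\quad b_+=b,\quad b_-=a+\delta_-.$$
Note that $T_-\geq T_+$ and that $T_-+T_+=\frac23\log(n^2/d)$. The lengths $\delta_\pm$ play the role of the spacings at the two edges. We claim that
\begin{equation}\label{scales}
u_{\pm T_\pm}\asymp b_\pm\asymp w^2e^{-3T_\pm}=(w\delta_\pm^3)^{1/2}.
\end{equation}
At the upper edge, all terms are of order $m$. At the lower edge, we need $a+\delta_-\asymp md^2/n^2$, and we know that $a=\alpha^2/b\asymp\alpha^2/m$. If $m\leq2n$, then $d\asymp\alpha+1$ and $\delta_-\asymp d^{4/3}/n$. If $m>2n$, then $d=n$ and $a\asymp m\geq\delta_-$. This proves the claim.

Thus $r(\pm T_\pm)\asymp1$. For $0\leq\sigma\leq T_+-1$, let $I(\sigma)=[-T_-+\sigma,T_+-\sigma]$. If $I'$ is either component of $\RR\setminus I(\sigma)$, the bounds on $(\log r)'$ give
\begin{equation}\label{window}
\min_{I(\sigma)}r\geq ce^{\sigma/2},\qquad ce^{\sigma/2}\leq\int_{I'}r\leq Ce^{3\sigma}.
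\end{equation}

Let $N(u)=\int_0^u\rho$, $h_x(u)=\#\{i:x_i\leq u\}-N(u)$ and $D=\ell^4$. We call $x$ \emph{rigid} if
$$\|h_x\|_\infty\leq D,\qquad x_1\geq a-D\delta_-,\qquad x_n\leq b+D\delta_+.$$
Estimates like the next one are standard in random matrix theory. We give a proof because we need uniformity in $m$. The use of finite rank perturbations of the Jacobi operator is in the spirit of~\cite{BD14,BD16}.

\begin{prop}\label{rigid}
The vector $x$ is rigid with probability at least $1-e^{-\ell^3}$.
\end{prop}

\begin{proof}
By Laguerre's equation~\cite[Section 5.1]{Sze75}, $v_k(s)=\varphi_k(e^s)$ satisfies
$$v_k''+q_kv_k=0,\qquad q_k=q(u)+(k+\tfrac12-n)u,\quad u=e^s.$$

\emph{Extreme eigenvalues.} For $k<n$ and $u\geq b+D\delta_+/2$, we have $-q_k\geq\kappa^2$, where $\kappa=(wD\delta_+/4)^{1/2}$. Since $v_k$ is bounded, the maximum principle gives $|v_k(s+\sigma)|\leq e^{-\kappa\sigma}|v_k(s)|$ in this region, for all $\sigma\geq0$. Choose $e^\sigma=(b+D\delta_+)/(b+D\delta_+/2)$. Then $\kappa\sigma\geq cD^{3/2}$ by~\eqref{scales}, so
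$$\PP(x_n>b+D\delta_+)\leq\sum_{k<n}\int_{b+D\delta_+}^\infty\varphi_k^2\leq ne^{\sigma-2\kappa\sigma}\leq2ne^{-cD^{3/2}}.$$
For $x_1$ there is nothing to prove if $a\leq D\delta_-$. Otherwise the same argument applies towards $s=-\infty$, with $e^\sigma=(a-D\delta_-/2)/(a-D\delta_-)$.

\emph{Zeros of $L_n^\alpha$.} For $u\in(a,b)$, define the Pr\"ufer angle $\omega$ by $\tan\omega=\sqrt q\,v_n/v_n'$. With derivatives taken in $s$,
$$\omega'=\sqrt q+\frac u{2\sqrt q}\sin^2\omega+\frac{q'}{4q}\sin2\omega,$$
and $\omega$ crosses $\pi\ZZ$ exactly at the zeros of $v_n$, always upwards. We have $\sqrt q\,ds=\pi\rho\,du$. The second term has integral at most $\pi$. As $q(u_t)=w^2/(4\cosh^2t)$, the variation of $\log q$ for $t\in I(0)$ is $O(\ell)$. So the number of zeros in any subinterval of $[u_{-T_-},u_{T_+}]$ equals its $\rho$-mass up to $O(\ell)$. The remaining mass is $O(1)$ and there are $n$ zeros in all. Hence the counting function of the zeros is $N+O(\ell)$ everywhere.

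\emph{Counting function.} Let $M$ be the operator of multiplication by $u$. By the three-term recurrence, $M_0=\Pi M\Pi+(1-\Pi)M(1-\Pi)$ differs from $M$ by an operator of rank two and trace norm $w$. The eigenvalues of $M_0$ on the range of $\Pi$ are the zeros of $L_n^\alpha$. The resolvents of $M$ and $M_0$ at $v+i\eta$ differ by at most $\min(4/\eta,w/\eta^2)$ in trace norm. For $v\in\RR$, set
$$g(u)=\frac12-\frac1\pi\arctan\frac{u-v}{wn^{-10}}=\frac12-\frac1\pi\int_{wn^{-10}}^\infty\operatorname{Re}\frac{1}{u-v-i\eta}\,d\eta.$$
Then $g(M)-g(M_0)$ has trace norm $O(\ell)$ and operator norm at most $1$. Let $V=\sum g(x_i)$. Its mean $\tr\Pi g(M)$ is within $O(\ell)$ of the sum of $g$ over the zeros, and
$$\Var V=\|(1-\Pi)(g(M)-g(M_0))\Pi\|_{HS}^2=O(\ell).$$
Now $|g-\mathbf 1_{(-\infty,v]}|\leq n^{-5}$ at distance at least $wn^{-5}$ from $v$. Also $\rho\leq Cn/\sqrt q$ by~\eqref{rough}, so $N$ varies by $O(1)$ on intervals of length $wn^{-5}$. Therefore $\EE V=N(v)+O(\ell)$, and (f) gives $\PP(|V-N(v)|>D/2)\leq2e^{-cD}$. We conclude by a union bound over $v\in wn^{-5}\ZZ\cap[a-w,b+w]$ and the monotonicity of counting functions.
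\end{proof}

\begin{lemm}\label{spread}
We have $\Var x_n\geq\ell^{-C}\delta_+^2$ and $\Var x_1\geq\ell^{-C}\delta_-^2$.
\end{lemm}

\begin{proof}
Given the other eigenvalues, $x_n$ has a density $f$ on $(x_{n-1},\infty)$ whose logarithmic derivative
$$\frac\alpha u-1+\sum_{j<n}\frac2{u-x_j}$$
is decreasing. Suppose that the other eigenvalues can be completed into a rigid vector, and take $u=b+2D\delta_+$. An integration by parts shows that replacing the sum by the integral against $\rho$ makes an error $O(1/\delta_+)$. By~\eqref{equil} and~\eqref{scales}, the logarithmic derivative is therefore at least $-CD/\delta_+$ at this point, and hence to its left. As $f$ has mass one, $f\leq CD/\delta_+$ on $(0,b+D\delta_+]$. With Proposition~\ref{rigid}, every interval of length $c\delta_+/D$ contains $x_n$ with probability at most $1/2$. The first bound follows.

If $a\geq4D\delta_-$, the symmetric argument at $u=a-2D\delta_-$ gives the second bound. Otherwise, \eqref{scales} gives $\delta_-\leq CD^2/w\leq CD^2/n$. Taking $x_1$ and the differences $x_i-x_1$ as variables in~\eqref{lue}, we see that the density of $x_1$ is $e^{-nu}$ times a non-decreasing function. It is thus bounded by $n$, and $\Var x_1\geq c/n^2$.
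\end{proof}

\section{Proofs of results}\label{proofs}

Let $x$ and $y$ be independent with law~\eqref{lue}, and let $R=\sum y_i/\sum x_i$. Then $P_{n,m}$ is the probability that $Rx$ majorizes $y$. Let $\R$ be the event that $x$ and $y$ are rigid, and set
$$\tau=400\log\ell,\qquad I=I(3\tau).$$
In Section~\ref{gauss}, we compute the probability of the inequalities~\eqref{major} at the points $u_t$, $t\in I$. In Section~\ref{edges}, we bound the cost of the remaining ones.

\subsection{Survival away from the edges}\label{gauss}
The process of interest is
$$X^*(t)=\frac1{\dot u_t}\sum_i\big((u_t-Rx_i)_+-(u_t-y_i)_+\big).$$
With $H=h_x-h_y$, define also
\begin{align*}
X_-(t)&=\frac1{\dot u_t}\sum_i\big((u_t-x_i)_+-(u_t-y_i)_+\big)=\frac1{\dot u_t}\int_0^{u_t}H,\\
X_+(t)&=\frac1{\dot u_t}\sum_i\big((x_i-u_t)_+-(y_i-u_t)_+\big)=-\frac1{\dot u_t}\int_{u_t}^\infty H,
\end{align*}
and $X=(1-\Phi)X_-+\Phi X_+$. Let $\widetilde X$ be equal to $X_-$ on $(-\infty,-\tau)$, to $X$ on $[-\tau,\tau]$, and to $X_+$ on $(\tau,\infty)$. The process $X$ is a linearization of $X^*$, and $\widetilde X$ has the monotonicity that we shall need at the end.

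\begin{lemm}\label{linear}
On $\R$, the function $X$ is $CD$-Lipschitz on $I$. For $t\in I$, each of $X^*(t)$, $\widetilde X(t)$ and $\int k_t(s)H(u_s)\,ds$ is within $\ell^{-40}$ of $X(t)$.
\end{lemm}

\begin{proof}
We have $X(t)=\dot u_t^{-1}\int_0^\infty(\mathbf 1_{v\leq u_t}-\Phi(t))H(v)\,dv$. The part $v\in(a,b)$ equals $\int k_t(s)H(u_s)\,ds$. The rest is bounded by
$$2D^2\cosh^2t\,\big(e^{-2T_-}(1-\Phi(t))+e^{-2T_+}\Phi(t)\big)\leq CD^2e^{-\tau}.$$
In particular $|X|\leq CD$ on $I$. Let $\Theta=w^{-1}\int H=w^{-1}\sum(y_i-x_i)$, so that $|\Theta|\leq CD$ and
$$X=X_--\Theta\Phi\cosh^2=X_++\Theta(1-\Phi)\cosh^2.$$
This gives $|\widetilde X-X|\leq CDe^{-\tau}$. It also gives the Lipschitz bound, since
$$X'(t)=2X(t)\tanh t+H(u_t)-2\Theta/(\pi\cosh t)\quad\text{a.e.}$$

Finally, let $W(v)=\sum_{x_i\leq v}x_i$ and $W_0(v)=\int_0^vu\rho(u)\,du$. Since $w\Theta=(R-1)W(\infty)$,
$$X^*(t)-X(t)=\frac1{\dot u_t}\int_1^R\big(\Phi(t)W(\infty)-W(u_t/s)\big)\,ds.$$
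Rigidity gives $|W(v)-W_0(v)|\leq2Dv$ and $|W(\infty)-mn|\leq CDw$, and then
\begin{equation}\label{ratio}
|R-1|\leq CD/w.
\end{equation}
Moreover $W_0(u_t)=mn\Phi(t)$, $0\leq W_0'\leq w$, and $w\Phi(t)\leq Cw(1+\tanh t)\leq Cu_t$. The integrand is thus $O(Du_t)$, and
$$|X^*(t)-X(t)|\leq CD^2u_t/(w\dot u_t)\leq CD^2/r(t).$$
We conclude by~\eqref{window}.
\end{proof}

The next proof starts from the loop equation, as in Johansson's work~\cite{Joh98}. Stein's method has been applied to log-gases by Lambert, Ledoux and Webb~\cite{LLW19}. Here we need all scales at once, and a relative error.

\begin{prop}\label{transfer}
Both $\PP(\min_IX^*\geq0)$ and $\PP(\inf_I\widetilde X\geq\ell^{-2})$ are equal to $(1+O(1/\ell))\,p(|I|)$.
\end{prop}

\begin{proof}
Let $t_1,\ldots,t_J$ be the points of $\ell^{-10}\ZZ$ in $I$. Mollify $k_{t_j}$ at scale $\ell^{-40}$ and multiply it by a smooth cut-off. This produces a smooth function $f_j$ supported in $I(2\tau)$, with
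$$\|f_j\|_\infty\leq C,\qquad\|f_j-k_{t_j}\|_1\leq C\ell^{-40},\qquad\|f_j\|_{C^3}\leq C\ell^{120}.$$
Set $F_j=\int f_j(s)H(u_s)\,ds$ and $G_j=Z(t_j)$. By Lemma~\ref{linear}, on $\R$ the infima of $X^*$ and $\widetilde X$ on $I$ are within $\ell^{-2}$ of $\min_jF_j$. In view of~\eqref{grid} and of the bound $p(|I|)\geq e^{-C\ell}$, it suffices to check the hypothesis of Lemma~\ref{compare}.

Let $\chi$ be a cut-off with bounded derivatives, supported in $I(\tau)$ and equal to $1$ on $I(\tau+1)$. Set $\phi_j=\chi\cdot(\Gamma*f_j)$. Define $\psi_j$ by $\psi_j(u_t)=\phi_j(t)/\rho(u_t)$, and $\psi_j=0$ outside $(a,b)$. Let $\Psi_j(u,v)=(\psi_j(u)-\psi_j(v))/(u-v)$, extended continuously to the diagonal, and
$$\Lambda_j(x)=\sum_{i,i'}\Psi_j(x_i,x_{i'})+\sum_i\psi_j(x_i)\Big(\frac\alpha{x_i}-1\Big).$$
For a smooth symmetric $g$, bounded together with its gradient, integration by parts in~\eqref{lue} gives $\EE[\Lambda_j(x)g(x)]=-\EE\sum_i\psi_j(x_i)\partial_ig(x)$. Let $B_{jk}(x)$ be the sum of $(\phi_jf_k/r)(t)$ over the points $t$ such that $u_t\in\{x_1,\ldots,x_n\}$. Then $\sum_i\psi_j(x_i)\partial F_k/\partial x_i=-B_{jk}(x)$, and the same holds for $y$ with the opposite sign. Therefore \eqref{stein} holds with
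$$\epsilon_{j0}=F_j-\Lambda_j(x)+\Lambda_j(y),\qquad\epsilon_{jk}=B_{jk}(x)+B_{jk}(y)-\Sigma_{jk}.$$

Write $h=h_x$. By~\eqref{window},
$$\Big|B_{jk}(x)-\int f_k(\Gamma*f_j)\Big|\leq\|h\|_\infty\int|(\phi_jf_k/r)'|\leq C\|h\|_\infty\ell^{121}e^{-\tau/2}.$$
By Lemma~\ref{cov}, $2\int f_k(\Gamma*f_j)=\Sigma_{jk}+O(\ell^{-40})$. Hence $|\epsilon_{jk}|\leq\ell^{-36}$ on $\R$ for $k\geq1$.

To estimate $\epsilon_{j0}$, insert $\sum\delta_{x_i}=\rho\,du+dh$ in the definition of $\Lambda_j$. By~\eqref{equil}, the term of order zero in $h$ vanishes, and the linear term is the integral of $-2\pv\int(\rho\psi_j)(v)(u-v)^{-1}dv$ against $dh(u)$. After integrating by parts, we get
\begin{align}\label{expand}
\Lambda_j(x)={}&2\int h(u)\,\pv\int_\RR\frac{(\rho\psi_j)(u)-(\rho\psi_j)(v)}{(u-v)^2}\,dv\,du\\
&+\iint h(u)h(v)\,\partial_u\partial_v\Psi_j(u,v)\,du\,dv.\nonumber
\end{align}
We distinguish three contributions.

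\emph{The linear term on $(a,b)$.} We have
$$\frac{\dot u_t\dot u_s}{(u_t-u_s)^2}=\frac1{\sinh^2(t-s)},\qquad\dot u_t\int_{\RR\setminus(a,b)}\frac{dv}{(u_t-v)^2}=2.$$
So this contribution is $\int h(u_t)\A\phi_j(t)\,dt$, where
$$\A\phi(t)=4\phi(t)+\int_\RR\frac{2\phi(t)-\phi(t+s)-\phi(t-s)}{\sinh^2s}\,ds.$$
Since $\int_\RR(1-\cos\xi s)\sinh^{-2}s\,ds=\pi\xi\coth(\pi\xi/2)-2$, the Fourier multiplier of $\A$ is $1/\widehat\Gamma$. Thus $\A\phi_j=f_j-\A\zeta$ with $\zeta=(1-\chi)(\Gamma*f_j)$. The supports of $1-\chi$ and $f_j$ are at distance at least $\tau-1$, and $\Gamma$, $\Gamma'$, $\Gamma''$ are $O(e^{-|t|})$ for $|t|\geq1$. Hence $\|\A\zeta\|_1\leq C(\|\zeta\|_1+\|\zeta''\|_1)\leq Ce^{-\tau}$, and the contribution is
$$\int f_j(t)h(u_t)\,dt+O(\|h\|_\infty e^{-\tau}).$$

\emph{The linear term outside $(a,b)$.} By the second identity above, this is always at most $4\|h\|_\infty\|\phi_j\|_1$ in modulus. Suppose that $x$ is rigid. Then $h$ vanishes at distance more than $D\delta_\pm$ beyond the edges, while $\rho\psi_j$ is bounded by $C$ and vanishes within $ce^{2\tau}\delta_\pm$ of them. So the contribution is $O(D^2e^{-2\tau})$.

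\emph{The quadratic term.} Let $\psi$ be any smooth function supported in an interval of length $\delta$, and let $\Psi$ be its difference quotient. Then $\partial_u\partial_v\Psi$ vanishes unless $u$ or $v$ lies in that interval. It is bounded both by $\|\psi'''\|_\infty$ and by $4\|\psi'\|_\infty/(u-v)^2$. Hence
$$\iint|\partial_u\partial_v\Psi|\leq C(\|\psi'\|_\infty+\delta^2\|\psi'''\|_\infty).$$
Using a partition of unity in $t$, split $\psi_j=\dot u\phi_j/r$ into $O(\ell)$ pieces, each supported in a $t$-interval of length $2$. The piece located near $t$ has $\delta\asymp\dot u_t$. As the derivatives of $\log\dot u$ and $\log r$ are bounded, the right-hand side is at most $C\|\phi_j\|_{C^3}/r(t)$ for this piece. By~\eqref{window}, the quadratic term is $O(\|h\|_\infty^2\ell^{121}e^{-\tau/2})$.

Since $e^{-\tau/2}=\ell^{-200}$, we obtain $|\epsilon_{j0}|\leq\ell^{-36}$ on $\R$. Off $\R$, the same estimates with $\|h\|_\infty\leq n$ bound all the errors by $n^3$. By Proposition~\ref{rigid},
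$$\EE(|\epsilon_{jk}|-\ell^{-36})_+\leq2n^3e^{-\ell^3}\leq e^{-\ell^2},$$
as required.
\end{proof}

\subsection{Dominated variation at the edges}\label{edges}
The first lemma is general. It says that dominated variation holds, even for a walk kept at a distance from the boundary, when time is measured by the variance.

\begin{lemm}\label{dominated}
Let $(S_k)$ be the partial sums of associated random variables. Assume that each $S_k$ has a symmetric log-concave density, with variance $\sigma_k^2$. Set $Q_k=\PP(\min_{j\leq k}S_j\geq\sigma_1/8)$. Then $Q_1\geq1/4$ and
$$Q_{k'}\geq\tfrac18(\sigma_k/\sigma_{k'})^CQ_k,\qquad k\leq k'.$$
\end{lemm}

\begin{proof}
By (c), $\PP(S_j\geq\sigma_j/4)\geq1/4$ for every $j$. By association, $\Var(S_{j'}-S_j)\leq\sigma_{j'}^2-\sigma_j^2$ for $j\leq j'$. In particular $(\sigma_j)$ is non-decreasing.

Split $\{k,\ldots,k'\}$ into at most $1+C\log(\sigma_{k'}/\sigma_k)$ blocks $\{j,\ldots,j'\}$ such that $\sigma_{j'}^2\leq(1+1/512)\sigma_j^2$. Applying (b) to the opposite steps, we get for such a block
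$$\PP\Big(\max_{j\leq i\leq j'}(S_j-S_i)\geq\sigma_j/8\Big)\leq\frac{64}{512}=\frac18.$$
So the walk stays above $\sigma_j/8\geq\sigma_1/8$ on the whole block with probability at least $1/8$. This event is non-decreasing in the steps, as is the event defining $Q_k$. The result follows by association.
\end{proof}

Set
$$k_0=[n^{0.99}],\qquad k_1=[e^{10\tau}],\qquad\beta=1+n^{0.1}/w.$$
Note that $k_1$ is a power of $\ell$, up to rounding. For $s\geq1$, consider the events
\begin{align*}
E_+(s)&=\Big\{\sum_{i>n-k}(x_i/s-sy_i)\geq0\text{ for all }k\leq k_1\Big\},\\
E_-(s)&=\Big\{\sum_{i\leq k}(y_i/s-sx_i)\geq0\text{ for all }k\leq k_1\Big\}.
\end{align*}

\begin{lemm}\label{edge}
We have $\PP(E_\pm(\beta^2))\geq\ell^{-C}$.
\end{lemm}

\begin{proof}
Let $S_k$ be the sums that define $E_\pm(1)$. The vector $(x,-y)$ is associated and log-concave, and exchanging $x$ and $y$ changes the sign of $S_k$. Thus Lemma~\ref{dominated} applies. By Lemma~\ref{spread}, $\sigma_1\geq\ell^{-C}\delta_\pm$.

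By~\eqref{window}, on $\R$ the $k_1$ extreme coordinates of $x$ and $y$ are within $\ell^C\delta_\pm$ of the corresponding edge. Hence $|S_{k_1}|\leq\ell^C\delta_\pm$ with probability at least $1/2$, and (c) gives $\sigma_{k_1}\leq\ell^C\delta_\pm$. Therefore, with probability at least $\ell^{-C}$, all the sums $S_k$, $k\leq k_1$, are at least $\sigma_1/8$.

On $\R$, passing from $s=1$ to $s=\beta^2$ changes each sum by at most $\ell^C(\beta-1)b_\pm$. By~\eqref{scales}, $b_\pm/w\leq C\delta_\pm n^{-1/3}$, so this change is smaller than $\sigma_1/8$. Since $\PP(\R^c)\leq2e^{-\ell^3}$, the lemma follows.
\end{proof}

The events $E_+$ and $E_-$ are monotone in opposite directions, so association alone cannot combine them. We show that each stays likely enough when the rest of the spectrum is frozen.

Let $\F_+$ be generated by the $x_i,y_i$ with $i\leq n-k_0$, and $\F_-$ by those with $i>k_0$. Let $\R_\pm\in\F_\pm$ be the event that these partial vectors can both be completed into rigid vectors. Note that $\R\subset\R_\pm$.

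\begin{lemm}\label{frozen}
On $\R_\pm$, we have $\PP(E_\pm(\beta)\,|\,\F_\pm)\geq\ell^{-C}$.
\end{lemm}

\begin{proof}
Let $\xi$ and $\xi'$ be rigid vectors, and let $A_0=\{k_0+1,\ldots,n-k_0\}$. We first show that
\begin{equation}\label{partial}
\sum_{j\in A}\xi_j'\leq\beta\sum_{j\in A}\xi_j\qquad\text{if }A\subset A_0\text{ or }A\supset A_0.
\end{equation}
For $j\in A_0$, both $N(\xi_j)$ and $N(\xi'_j)$ are within $D$ of $j$. On the interval where $k_0/2\leq N\leq n-k_0/2$, \eqref{rough} gives $e^{|t|}\leq Cn^{0.01}$, so that $dN/d\log u=u\rho(u)\geq cwn^{-0.01}$. Thus $|\log(\xi_j'/\xi_j)|\leq CDn^{0.01}/w\leq\log\beta$, which proves the first case. For the second, note that
$$\sum_{j=1}^n|\xi_j-\xi_j'|=\int|h_\xi-h_{\xi'}|\leq CDw.$$
On the other hand, at least $cn$ coordinates $\xi_j$, $j\in A_0$, exceed $m$. So $(\beta-1)\sum_{A_0}\xi_j\geq cn^{0.1}w$, and~\eqref{partial} follows.

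Let $\mu_\xi^+$ be the law of the $k_0$ largest eigenvalues given that the others are $\xi_1,\ldots,\xi_{n-k_0}$. It is associated by (a). Its image under multiplication by $\beta$ has a density with respect to $\mu_{\xi'}^+$ that is proportional to $\prod_i\omega(v_i)$, where
$$\omega(v)=\mathbf 1_{v>\beta\xi_{n-k_0}}\,e^{(1-1/\beta)v}\prod_{j\leq n-k_0}\Big(\frac{v-\beta\xi_j}{v-\xi_j'}\Big)^2.$$
Use~\eqref{partial} with $A=\{i,\ldots,n-k_0\}$, and then (d). This gives $\beta\xi_{n-k_0}\geq\xi'_{n-k_0}$ and
$$\sum_{j\leq n-k_0}\frac1{v-\beta\xi_j}\geq\sum_{j\leq n-k_0}\frac1{v-\xi'_j},\qquad v>\beta\xi_{n-k_0}.$$
Hence $\omega$ is non-decreasing. By association, the dilation of $\mu^+_\xi$ by $\beta$ stochastically dominates $\mu^+_{\xi'}$.

Let $\mu_\xi^-$ be the analogous law of the $k_0$ smallest eigenvalues. The density of $\mu^-_{\xi'}$ with respect to the dilation of $\mu^-_\xi$ has the same product form, with
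$$\omega(v)=\mathbf 1_{v<\xi'_{k_0+1}}\,e^{-(1-1/\beta)v}\prod_{j>k_0}\Big(\frac{\xi'_j-v}{\beta\xi_j-v}\Big)^2.$$
This function is non-increasing, by~\eqref{partial} with $A=\{k_0+1,\ldots,i\}$ and (d) applied to the opposite vectors. So the dilation of $\mu^-_\xi$ also dominates $\mu^-_{\xi'}$.

The vectors $\xi$ and $\xi'$ were arbitrary, and $x$ and $y$ remain independent given $\F_\pm$. Consequently, the conditional probability of $E_\pm(\beta)$ at any point of $\R_\pm$ is at least that of $E_\pm(\beta^2)$ at any other point of $\R_\pm$. Averaging over the latter point gives the lower bound $\PP(E_\pm(\beta^2))-\PP(\R^c)$, and Lemma~\ref{edge} concludes.
\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $|I|=\frac23\log(n^2/d)-6\tau$, Proposition~\ref{exponent} gives
\begin{equation}\label{value}
p(|I|)=(n^2/d)^{-\gamma}\ell^{O(1)}.
\end{equation}
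If $Rx$ majorizes $y$, then $X^*\geq0$ on $I$ by~\eqref{major}. The upper bound thus follows from Proposition~\ref{transfer}.

For the lower bound, let $E_0=\{\inf_I\widetilde X\geq\ell^{-2}\}$ and $E_\pm=E_\pm(\beta)$. We claim that $Rx$ majorizes $y$ on $\R\cap E_-\cap E_0\cap E_+$. For $u=u_t$ with $t\in I$, inequality~\eqref{major} holds by Lemma~\ref{linear}. If $u$ is to the left of this range, then $k=\#\{i:y_i\leq u\}\leq Ce^{9\tau}+D\leq k_1$ by~\eqref{window}. Since $1/\beta\leq R\leq\beta$ by~\eqref{ratio}, the event $E_-$ gives
$$\sum_i(u-y_i)_+=\sum_{i\leq k}(u-y_i)\leq\sum_{i\leq k}(u-Rx_i)\leq\sum_i(u-Rx_i)_+.$$
If $u$ is to the right, $E_+$ gives in the same way $\sum(y_i-u)_+\leq\sum(Rx_i-u)_+$. This is equivalent to~\eqref{major} at $u$, because $y$ and $Rx$ have the same sum. The claim is proved.

Now condition on $\F_+$, and work on $\R_+$. By~\eqref{rough}, $x_{n-k_0}$ and $y_{n-k_0}$ exceed $u_\tau$, so $X_-(t)$ is determined for all $t\leq\tau$. The event $E_-$ is determined too. The process $X_+$ is non-decreasing in $(x,-y)$. Hence both $E_0$ and $E_+$ are non-decreasing in the remaining coordinates of $(x,-y)$, which are conditionally associated by (a). By Lemma~\ref{frozen},
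$$\PP(E_-\cap E_0\cap E_+)\geq\ell^{-C}\PP(E_-\cap E_0\cap\R_+)\geq\ell^{-C}\PP(E_-\cap E_0)-\PP(\R^c).$$
Similarly, given $\F_-$ and on $\R_-$, $X_+(t)$ is determined for $t\geq-\tau$. Both $E_0$ and $E_-$ are then non-increasing in the remaining coordinates of $(x,-y)$, so
$$\PP(E_-\cap E_0)\geq\ell^{-C}\PP(E_0)-\PP(\R^c).$$
Altogether, $P_{n,m}\geq\ell^{-C}\PP(E_0)-6e^{-\ell^3}$. Proposition~\ref{transfer} and~\eqref{value} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS15} F.~Aurzada and T.~Simon, Persistence probabilities and exponents, in \emph{L\'evy Matters V}, Lecture Notes in Math. 2149, Springer, 2015.

\bibitem{Bor74} C.~Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974), 239--252.

\bibitem{BD14} J.~Breuer and M.~Duits, The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles, \emph{Adv. Math.} 265 (2014), 441--484.

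\bibitem{BD16} J.~Breuer and M.~Duits, Universality of mesoscopic fluctuations for orthogonal polynomial ensembles, \emph{Comm. Math. Phys.} 342 (2016), 491--531.

\bibitem{CM26} N.~Christo and M.~Michelen, Comparability of random permutations in the strong Bruhat order, arXiv:2602.16625.

\bibitem{CFFG20} F.~D.~Cunden, P.~Facchi, G.~Florio and G.~Gramegna, Volume of the set of LOCC-convertible quantum states, \emph{J. Phys. A} 53 (2020), 175303.

\bibitem{For10} P.~J.~Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{Gar11} R.~Garbit, A central limit theorem for two-dimensional random walks in a cone, \emph{Bull. Soc. Math. France} 139 (2011), 271--286.

\bibitem{Gol71} M.~Goldman, On the first passage of the integrated Wiener process, \emph{Ann. Math. Statist.} 42 (1971), 2150--2155.

\bibitem{JKM24} V.~Jain, M.~Kwan and M.~Michelen, Entangled states are typically incomparable, arXiv:2406.03335.

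\bibitem{Joh98} K.~Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998), 151--204.

\bibitem{KR80} S.~Karlin and Y.~Rinott, Classes of orderings of measures and related correlation inequalities I, \emph{J. Multivariate Anal.} 10 (1980), 467--498.

\bibitem{LLW19} G.~Lambert, M.~Ledoux and C.~Webb, Quantitative normal approximation of linear statistics of $\beta$-ensembles, \emph{Ann. Probab.} 47 (2019), 2619--2685.

\bibitem{LV07} L.~Lov\'asz and S.~Vempala, The geometry of logconcave functions and sampling algorithms, \emph{Random Structures Algorithms} 30 (2007), 307--358.

\bibitem{MOA11} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.

\bibitem{MMM21} S.~Melczer, M.~Michelen and S.~Mukherjee, Asymptotic bounds on graphical partitions and partition comparability, \emph{Int. Math. Res. Not.} 2021, no.~4, 2842--2860.

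\bibitem{NW81} C.~M.~Newman and A.~L.~Wright, An invariance principle for certain dependent sequences, \emph{Ann. Probab.} 9 (1981), 671--675.

\bibitem{Nie99} M.~A.~Nielsen, Conditions for a class of entanglement transformations, \emph{Phys. Rev. Lett.} 83 (1999), 436--439.

\bibitem{Pit99} B.~Pittel, Confirming two conjectures about the integer partitions, \emph{J. Combin. Theory Ser. A} 88 (1999), 123--135.

\bibitem{Sle62} D.~Slepian, The one-sided barrier problem for Gaussian noise, \emph{Bell System Tech. J.} 41 (1962), 463--501.

\bibitem{Sze75} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
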